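\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\tilde{\mathbb{I}}^{f}_{q}}
\newcommand{\Pp}{\mathcal{P}^{+}}
\newcommand{\Pm}{\mathcal{P}^{-}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[A short proof of gradient continuity]
{A short proof of borderline gradient continuity for the normalized $p$-Poisson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banerjee and Munive that viscosity
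solutions of $\Delta_p^N u=f$ with $f\in L(n,1)$ have a continuous gradient,
including their pointwise estimates by the modified Riesz potential $\I$, for
every $p>1$. The proof consists of one compactness argument and one telescoping
sum. The ratio of consecutive radii is allowed to depend on the solution, and
this removes the need both for a separation of phases and for an a priori
estimate that is uniform in the slope. The $C^{1,\alpha}$ estimate for
$f\in L^m$, $m>n$, follows from the same inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the borderline gradient estimates of Banerjee
and Munive \cite{BM} for viscosity solutions of
\begin{equation}\label{eq}
\Delta_p^N u:=\Delta u+(p-2)\frac{\langle \nabla^2u\,\nabla u,\nabla u\rangle}{|\nabla u|^2}=f .
\end{equation}
Here $1<p<\infty$, the dimension is $n\ge2$, and $f$ lies in the Lorentz space
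$L(n,1)$, that is,
\[
\int_0^\infty|\{|f|>t\}|^{1/n}\,dt<\infty .
\]

The model for such results is Stein's theorem \cite{St}, which implies that
$\nabla u$ is continuous when $\Delta u\in L(n,1)$. Kuusi and Mingione
\cite{KM} extended this to the $p$-Laplacian. Daskalopoulos, Kuusi and Mingione
\cite{DKM} treated fully nonlinear uniformly elliptic equations, and expressed
their estimates through the modified Riesz potential
\begin{equation}\label{riesz}
\I(x,r)=\int_0^r g(x,s)\,ds,\qquad
g(x,s)=\bigg(\frac1{|B_s|}\int_{B_s(x)}|f|^q\bigg)^{1/q}.
\end{equation}
We always extend $f$ by zero outside its domain. The Lorentz condition enters
only through the following well-known observation.

\begin{rem}\label{lorentz}
Let $f\in L(n,1)$ and $1\le q<n$, and define $\rho(t)\geq 0$ by
$|B_1|\rho(t)^n=|\{|f|>t\}|$. Minkowski's inequality, applied to
$|f|=\int_0^\infty\mathbf 1_{\{|f|>t\}}\,dt$, and Tonelli's theorem give
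\[
g(x,s)\le G(s):=\int_0^\infty\min\Big\{1,\frac{\rho(t)}s\Big\}^{n/q}dt,
\qquad
\int_0^\infty G(s)\,ds=\frac n{n-q}\int_0^\infty\rho(t)\,dt<\infty .
\]
Hence $f\in L^q_{\rm loc}$, the potential $\I$ is bounded, and $\I(x,r)\to0$ as
$r\to0$, uniformly in $x$.
\end{rem}

The operator in \eqref{eq}, which arises in tug-of-war games with noise
\cite{PS}, is uniformly elliptic but discontinuous in the gradient. The
obstacle to Caffarelli's method of affine approximation \cite{Ca} is that
$u-\langle a,x\rangle$ solves an equation that depends on $a$, and after
rescaling $a$ can have any size. Attouchi, Parviainen and Ruosteenoja
\cite{APR}, for bounded continuous $f$, overcome this with a $C^{1,\alpha}$
estimate for the homogeneous equation that is uniform in $a$. Its proof uses
the Ishii--Lions method. Banerjee and Munive \cite{BM}, following Wang
\cite{W}, separate a degenerate phase from a nondegenerate one; see \cite{ABM}
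for the parabolic counterpart of their theorem. Each phase has its own
approximation lemma and its own iteration, and the two resulting moduli of
continuity are joined at a stopping scale.

We use neither device. Let $E(r)$ be the error of the best linear approximation
of $u-u(0)$ in $B_r$, divided by $r$. We show that for a universal $N$,
\begin{equation}\label{key}
E(\theta r)\le\theta^\alpha\big(E(r)+Nr\,g(0,r)\big)
\quad\text{for \emph{some} }\theta\in[1/N,1/2].
\end{equation}
Since $\theta$ may depend on $u$ and $r$, in a proof by contradiction it can be
chosen \emph{after} passing to the limit. It is then enough to know that the
limit is regular, with no bound on its norm. This is so because the limit is
either $p$-harmonic up to a linear function, or harmonic up to a linear change
of variables. Inequality \eqref{key} carries no smallness assumption and no
condition on the slope. It therefore applies at every scale, and the theorem
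follows by summation.

Several of these ideas come from earlier work. The alternative between bounded
and unbounded slopes in a compactness argument is that of Imbert and Silvestre
\cite{IS} and of \cite{APR}. Radii that depend on the solution are used by
Sobral and Teixeira \cite[Lemma 3.1]{ST} to turn qualitative regularity into
uniform estimates, and by Miao and Xiao \cite[Lemma 5.1]{MX} for the
orthotropic $p$-Laplacian. The closest precedent for \eqref{key} is the work of
Sobral, Teixeira and Urbano \cite{STU} on degenerate equations, where the
admissible radii are also independent of the slope. Absorbing the discontinuity
of the operator into a first order term, as in \eqref{drift} below, is taken
from \cite{BM}, and the passage from a summable error to a gradient is the
classical Dini--Campanato argument. Our contribution is to bring an $L^q$
source into the variable-radius argument, in the additive form \eqref{key}, and
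to observe that this one inequality yields all the estimates of \cite{BM}.

Section \ref{prelim} lists the results that we quote and states the two main
theorems. Section \ref{proofs} contains the proofs.

\section{Notation, preliminaries and statement of the main results}\label{prelim}

We write $B_r(x)$ for the open ball with center $x$ and radius $r$, and
$B_r=B_r(0)$. Put $\lambda=\min\{1,p-1\}$ and $\Lambda=\max\{1,p-1\}$. For a
symmetric matrix $X$, the Pucci operators are
\[
\Pp(X)=\sup_{\lambda I\le A\le\Lambda I}\tr(AX),\qquad \Pm(X)=-\Pp(-X).
\]
For $\xi\ne0$ let
\[
F^*(\xi,X)=F_*(\xi,X)=F(\xi,X)=\tr X+(p-2)\frac{\langle X\xi,\xi\rangle}{|\xi|^2},
\]
and let $F^*(0,X)=\sup_{\xi\ne0}F(\xi,X)$ and $F_*(0,X)=\inf_{\xi\ne0}F(\xi,X)$.
The eigenvalues of $I+(p-2)|\xi|^{-2}\xi\otimes\xi$ are $1$ and $p-1$. Hence,
for all $\xi\in\R^n$,
\begin{equation}\label{ell}
\Pm(X)\le F_*(\xi,X)\le F^*(\xi,X)\le\Pp(X),\qquad
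F^*(\xi,X+Y)\le F^*(\xi,X)+\Pp(Y).
\end{equation}
Our notion of solution is that of \cite{BM,CCKS}.

\begin{defn}
Let $q>n/2$ and $f\in L^q_{\rm loc}$. A continuous function $u$ satisfies
$H(\nabla u,\nabla^2u)\ge f$ in the $W^{2,q}$ viscosity sense if
\[
\esslimsup_{x\to x_0}\big(H(\nabla\psi(x),\nabla^2\psi(x))-f(x)\big)\ge0
\]
whenever $\psi$ is of class $W^{2,q}$ near $x_0$ and $u-\psi$ has a local
maximum at $x_0$. The reverse inequality is defined symmetrically, with local
minima and the essential lower limit. We call $u$ a \emph{$W^{2,q}$ viscosity
solution} of \eqref{eq} if $F^*(\nabla u,\nabla^2u)\ge f$ and
$F_*(\nabla u,\nabla^2u)\le f$ in this sense.
\end{defn}

If $u$ is a solution, $c\neq0$ and $r>0$, then $c\,u(x_0+rx)+c'$ is a solution
with right-hand side $cr^2f(x_0+rx)$.

We quote two groups of standard results, both of which also underlie
\cite{BM}. The first involves only the Pucci operators. It goes back to
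Escauriaza \cite{E}; for the viscosity formulations see \cite{CCKS}, \cite{KS2}
and \cite[Section 2]{KS1}.

\begin{thm}\label{pucci}
There is $n_0=n_0(n,\lambda,\Lambda)\in(0,n/2]$, Escauriaza's constant, such
that the following hold for $n-n_0<q<\infty$. The differential inequalities are
meant in the $W^{2,q}$ viscosity sense.
\begin{enumerate}
\item[(i)] \emph{(H\"older estimate.)} If
$\Pm(\nabla^2v)\le f\le\Pp(\nabla^2v)$ in $B_1$, then
\[
\|v\|_{C^{\sigma}(\overline{B_{1/2}})}\le C\big(\|v\|_{L^\infty(B_1)}+\|f\|_{L^q(B_1)}\big),
\]
where $\sigma>0$ and $C$ depend only on $n,\lambda,\Lambda,q$.
\item[(ii)] \emph{(Generalized maximum principle.)} If $B$ is a ball,
$\gamma\ge0$, and $w\in C(\overline B)$ satisfies
$\Pp(\nabla^2w)+\gamma|\nabla w|\ge f$ in $B$, then
\[
\max_{\overline B}w\le\max_{\partial B}w+C\|f\|_{L^q(B)},
\]
where $C$ depends only on $n,\lambda,\Lambda,q,\gamma$ and the radius of $B$.
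\end{enumerate}
\end{thm}

The second involves only $p$-harmonic functions, that is, continuous weak
solutions of $\operatorname{div}(|\nabla h|^{p-2}\nabla h)=0$. Part (i) is due
to Juutinen, Lindqvist and Manfredi \cite{JLM}. For part (ii) see
\cite{Db,Le,To}.

\begin{thm}\label{pharm}
\leavevmode
\begin{enumerate}
\item[(i)] Let $h$ be continuous. Suppose that $\Delta_p^N\phi(x_0)\ge0$
(respectively $\le0$) whenever $\phi\in C^2$, $\nabla\phi(x_0)\ne0$, and
$h-\phi$ has a strict local maximum (respectively minimum) at $x_0$. Then $h$
is $p$-harmonic.
\item[(ii)] There is $\beta=\beta(n,p)\in(0,1]$ such that every $p$-harmonic
function is of class $C^{1,\beta}_{\rm loc}$.
\end{enumerate}
\end{thm}

\subsection{Statement of the main results}

The first result is the main theorem of \cite{BM}. As there, we regard the
exponents $q$ and $\alpha$ as fixed. A constant is called \emph{universal} if
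it depends only on $n$, $p$ and these two exponents.

\begin{thm}\label{main}
Let $p>1$, $q\in(n-n_0,n)$ and $\alpha\in(0,\beta)$. Suppose that $f\in L(n,1)$
and that $u$ is a $W^{2,q}$ viscosity solution of \eqref{eq} in $B_1$. Then
$u\in C^1(B_1)$. There is a universal $C$ such that for all
$x_0,x_1,x_2\in B_{1/2}$, with $d=|x_1-x_2|$,
\begin{equation}\label{bound}
|\nabla u(x_0)|\le C\big(\I(x_0,1/2)+\|u\|_{L^\infty(B_1)}\big)
\end{equation}
and
\begin{equation}\label{modulus}
|\nabla u(x_1)-\nabla u(x_2)|\le
C\Big(\Big[\|u\|_{L^\infty(B_{3/4})}+\max_{i=1,2}\I(x_i,1)\Big]d^{\alpha/4}
+\max_{i=1,2}\I(x_i,4d^{1/4})\Big).
\end{equation}
\end{thm}

We shall prove a more precise modulus of continuity, \eqref{sharp} below. It
also gives the second theorem of \cite{BM}, in the following form.

\begin{thm}\label{main1}
Let $p>1$ and $n<m<\infty$, and let $\alpha_0\in(0,\beta)$ satisfy
$\alpha_0\le1-n/m$. If $f\in L^m(B_1)$ and $u$ is a $W^{2,m}$ viscosity
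solution of \eqref{eq} in $B_1$, then
\[
\|u\|_{C^{1,\alpha_0}(\overline{B_{1/2}})}\le
C(n,p,m,\alpha_0)\big(\|u\|_{L^\infty(B_1)}+\|f\|_{L^m(B_1)}\big).
\]
\end{thm}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

In the three lemmas below, $\alpha\in(0,\beta)$ and $q$ is any finite exponent
larger than $n-n_0$; we do not require $q<n$. ``Solution'' means $W^{2,q}$
viscosity solution. The first lemma identifies the limits of solutions from
which arbitrary linear functions have been subtracted.

\begin{lem}\label{limit}
Let $u_k$ be solutions of $\Delta_p^Nu_k=f_k$ in $B_1$, with $f_k\to0$ in
$L^q(B_1)$. Let $a_k\in\R^n$ be such that $v_k=u_k-\langle a_k,x\rangle$
satisfies $|v_k|\le1$ in $B_1$. Then a subsequence of $(v_k)$ converges
uniformly in $B_{1/2}$ to a function $v\in C^{1,\beta}_{\rm loc}(B_{1/2})$.
\end{lem}

\begin{proof}
By \eqref{ell}, $\Pm(\nabla^2v_k)\le f_k\le\Pp(\nabla^2v_k)$. By Theorem
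\ref{pucci}(i) and the Arzel\`a--Ascoli theorem, we may assume that $v_k\to v$
uniformly in $B_{1/2}$. Put $t_k=1/(1+|a_k|)$. We may also assume that
$t_k\to t$ and $t_ka_k\to b$, and then $t+|b|=1$.

\medskip
\emph{Claim.} If $\phi\in C^2$, $v-\phi$ has a strict local maximum at
$x_0\in B_{1/2}$, and $b+t\nabla\phi(x_0)\ne0$, then
\begin{equation}\label{claim}
F\big(b+t\nabla\phi(x_0),\nabla^2\phi(x_0)\big)\ge0 .
\end{equation}

Suppose not. On $\{\xi\ne0\}$ the function $F$ is continuous and
$F(\xi,X)=F(t_k\xi,X)$. So there is $\delta>0$ such that, for all large $k$,
\[
F^*\big(a_k+\nabla\phi(x)+\eta,\nabla^2\phi(x)\big)<0
\qquad\text{if } x\in B:=B_\delta(x_0)\text{ and }|\eta|\le\delta .
\]
We take $\delta$ so small that also $\overline B\subset B_{1/2}$ and
$\max_{\partial B}(v-\phi)<(v-\phi)(x_0)$. For $|\eta|>\delta$, the left-hand
side of the last display is at most $\gamma|\eta|$, where
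$\gamma=\delta^{-1}\max_{\overline B}|\Pp(\nabla^2\phi)|$. Thus \eqref{ell}
gives, for $x\in B$ and \emph{all} $\eta$ and $Y$,
\begin{equation}\label{drift}
F^*\big(a_k+\nabla\phi(x)+\eta,\nabla^2\phi(x)+Y\big)\le\Pp(Y)+\gamma|\eta| .
\end{equation}
If $\psi\in W^{2,q}$ is a test function for $w_k=v_k-\phi$, then
$\langle a_k,x\rangle+\phi+\psi$ is one for $u_k$. Hence \eqref{drift}, with
$\eta=\nabla\psi(x)$ and $Y=\nabla^2\psi(x)$, shows that
$\Pp(\nabla^2w_k)+\gamma|\nabla w_k|\ge f_k$ in $B$. By Theorem
\ref{pucci}(ii),
\[
w_k(x_0)\le\max_{\partial B}w_k+C\|f_k\|_{L^q(B)},
\]
with $C$ independent of $k$. Letting $k\to\infty$ contradicts the choice of
$\delta$, and the claim is proved. Applied to $-u_k$ and $-a_k$, it gives the
reverse of \eqref{claim} at strict local minima.

\medskip
If $t>0$, these two inequalities and Theorem \ref{pharm}(i) show that
$tv+\langle b,x\rangle$ is $p$-harmonic, so $v\in C^{1,\beta}_{\rm loc}$. If
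$t=0$, then $|b|=1$ and they say that $v$ is a viscosity solution of
$\tr(A\nabla^2v)=0$, where $A=I+(p-2)\,b\otimes b$ is constant and positive
definite. Then $v(A^{1/2}x)$ is harmonic, so $v$ is smooth.
\end{proof}

We can now prove \eqref{key}. For $u$ bounded in $B_r$, let
\[
E_u(r)=\frac1r\min_{a\in\R^n}\ \sup_{x\in B_r}|u(x)-u(0)-\langle a,x\rangle| .
\]

\begin{lem}\label{decay}
There is a universal $N\ge2$ with the following property. If $u$ is a bounded
solution of \eqref{eq} in $B_r$ and $f\in L^q(B_r)$, then for some
$\theta\in[1/N,1/2]$,
\[
E_u(\theta r)\le\theta^\alpha\big(E_u(r)+Nr\,g(0,r)\big).
\]
\end{lem}

\begin{proof}
Replacing $u$ by $u(rx)/r$, we may take $r=1$. If the lemma fails, then for
each integer $k\ge2$ there is a bounded solution $u_k$, with right-hand side
$f_k$, such that
\begin{equation}\label{fail}
E_{u_k}(\theta)>\theta^\alpha\mu_k\quad\text{for all }\theta\in[1/k,1/2],
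\qquad \mu_k:=E_{u_k}(1)+k|B_1|^{-1/q}\|f_k\|_{L^q(B_1)} .
\end{equation}
In particular $u_k$ is not affine, so $\mu_k>0$. Replacing $u_k$ by
$(u_k-u_k(0))/\mu_k$, we may assume that $u_k(0)=0$ and $\mu_k=1$. Then
$f_k\to0$ in $L^q(B_1)$, and there are $a_k\in\R^n$ such that
$v_k=u_k-\langle a_k,x\rangle$ satisfies $|v_k|\le1$ in $B_1$.

Let $v$ be the limit given by Lemma \ref{limit}. Since $v(0)=0$,
$v\in C^{1,\beta}_{\rm loc}$ and $\alpha<\beta$, there is $\theta\in(0,1/2)$
with
\[
\sup_{B_\theta}|v-\langle\nabla v(0),x\rangle|<\theta^{1+\alpha}.
\]
For large $k$ in the subsequence we have $\theta\ge1/k$ and, by uniform
convergence,
\[
\sup_{B_\theta}|u_k-\langle a_k+\nabla v(0),x\rangle|<\theta^{1+\alpha}.
\]
Thus $E_{u_k}(\theta)<\theta^\alpha$, which contradicts \eqref{fail}.
\end{proof}

The last lemma sums this inequality over the scales. The equation plays no
further role. From now on $C$ denotes universal constants.

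\begin{lem}\label{sum}
Let $u$ be a solution of \eqref{eq} in $B_1$, with $f\in L^q(B_1)$. Put
$M=\|u\|_{L^\infty(B_{3/4})}$ and
\[
\omega(x,r)=Mr^\alpha+\int_0^{1/4}\min\Big\{1,\frac rs\Big\}^\alpha g(x,s)\,ds .
\]
Then $u$ is differentiable at every point $x\in\overline{B_{1/2}}$ with
$\I(x,1/4)<\infty$. If $x_0,x_1,x_2$ are such points and $d=|x_1-x_2|$, then
\begin{equation}\label{sharp}
|\nabla u(x_0)|\le C\omega(x_0,1/8),\qquad
|\nabla u(x_1)-\nabla u(x_2)|\le C\big(\omega(x_1,d)+\omega(x_2,d)\big).
\end{equation}
\end{lem}

\begin{proof}
Fix such a point $x_0$, and write $g(s)=g(x_0,s)$, $\omega(r)=\omega(x_0,r)$
and $U(x)=u(x_0+x)-u(x_0)$. The function $\omega$ is nondecreasing and satisfies
$\omega(Nr)\le N^\alpha\omega(r)$. By dominated convergence, $\omega(r)\to0$ as
$r\to0$.

Starting from $r_0=1/8$, apply Lemma \ref{decay} repeatedly to $U$. This gives
radii with $r_j/N\le r_{j+1}\le r_j/2$ such that $E_j=E_U(r_j)$ satisfies
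\[
\frac{E_{j+1}}{r_{j+1}^\alpha}-\frac{E_j}{r_j^\alpha}
\le Nr_j^{1-\alpha}g(r_j)\le C\int_{r_j}^{2r_j}\frac{g(s)}{s^\alpha}\,ds .
\]
The last step uses $g(r)\le2^{n/q}g(s)$ for $r\le s\le2r$. The intervals
$(r_j,2r_j)$ are disjoint and $E_0\le16M$, so by telescoping,
\[
E_j\le Cr_j^\alpha\Big(M+\int_{r_j}^{1/4}\frac{g(s)}{s^\alpha}\,ds\Big).
\]
We sum over $j\ge k$. Since $r_{j+1}\le r_j/2$, the sum of $r_j^\alpha$ over
those $j\ge k$ for which $r_j\le s$ is at most $C\min\{r_k,s\}^\alpha$.
Exchanging the sum and the integral, we get
\begin{equation}\label{tail}
\sum_{j\ge k}E_j\le C\omega(r_k).
\end{equation}

Let $a_j$ attain the minimum in $E_U(r_j)$. Comparing two consecutive
approximations on $B_{r_{j+1}}$ gives $|a_{j+1}-a_j|\le E_{j+1}+NE_j$. By
\eqref{tail}, the $a_j$ converge to a vector $a$, and
$|a-a_k|\le C\omega(r_k)$. Given $0<r\le1/8$, choose $k$ with
$r_{k+1}<r\le r_k$. Then $r_k\le Nr$, and
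\begin{equation}\label{taylor}
\sup_{x\in B_r}|u(x_0+x)-u(x_0)-\langle a,x\rangle|
\le r_k\big(E_k+|a-a_k|\big)\le Cr\,\omega(x_0,r).
\end{equation}
So $u$ is differentiable at $x_0$, with $\nabla u(x_0)=a$. Taking $r=1/8$ gives
$|a|\le16M+C\omega(x_0,1/8)$, and the first estimate in \eqref{sharp} follows.

For $d>1/8$, the second estimate follows from the first and the monotonicity of
$\omega$. For $0<d\le1/8$, let $L_i$ be the first order Taylor polynomial of
$u$ at $x_i$. By \eqref{taylor} at $x_1$ and at $x_2$,
\[
|L_1-L_2|\le Cd\,\big(\omega(x_1,d)+\omega(x_2,d)\big)
\quad\text{in }B_d(x_1)\cap B_d(x_2).
\]
This set contains a ball of radius $d/2$, on which the supremum of the affine
function $L_1-L_2$ in absolute value is at least
$\frac d2|\nabla u(x_1)-\nabla u(x_2)|$. This proves the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{lorentz}, Lemma \ref{sum} applies at every point of $B_{1/2}$.
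Since $\omega(x_0,1/8)\le M+\I(x_0,1/4)$, we obtain \eqref{bound}. Splitting
the integral in $\omega(x,d)$ at $s=d^{1/4}$ gives
\[
\omega(x,d)\le Md^\alpha+d^{3\alpha/4}\,\I(x,1/4)+\I(x,d^{1/4}).
\]
As $d\le1$, this and \eqref{sharp} imply \eqref{modulus}. By Remark
\ref{lorentz}, the right-hand side of \eqref{modulus} tends to $0$ as $d\to0$,
uniformly in $x_1$ and $x_2$. Hence $u\in C^1(B_{1/2})$. Applying this to
$u(z+rx)$ for every ball $B_r(z)\subset B_1$, we conclude that
$u\in C^1(B_1)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
We use Lemma \ref{sum} with $q=m$ and $\alpha=(\alpha_0+\beta)/2$. For
$s\le1/4$,
\[
g(x,s)\le C\|f\|_{L^m(B_1)}s^{-n/m}\le C\|f\|_{L^m(B_1)}s^{\alpha_0-1},
\]
so the potential is finite at every point. Moreover,
\[
\int_0^\infty\min\Big\{1,\frac rs\Big\}^\alpha s^{\alpha_0-1}\,ds
=\Big(\frac1{\alpha_0}+\frac1{\alpha-\alpha_0}\Big)r^{\alpha_0}.
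\]
Hence $\omega(x,r)\le C\big(M+\|f\|_{L^m(B_1)}\big)r^{\alpha_0}$ for $r\le1$,
with $C=C(n,p,m,\alpha_0)$, and \eqref{sharp} gives the stated estimate.
\end{proof}

\end{document}
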